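# Complete Uniform Substitution for Dynamic Logic with Communicating Hybrid Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves a uniform substitution calculus for dL_CHP, the dynamic logic of communicating hybrid programs, sound and relatively complete for all formulas, including those with program constants and uninterpreted function and predicate symbols. Previously, the uniform substitution calculus came with a soundness theorem only, and completeness was known for a schematic calculus without such symbols. From any formula, we compute in polynomial time a program-free formula that is valid exactly if the input is, together with a derivation of the input from it. Hence every valid formula has a proof of polynomial size with one oracle call. The oracle is as hard as the logic itself and no harder, and an oracle for all valid symbol-free formulas would not suffice.

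## 1 Introduction

A component of a parallel hybrid system is often known only by its interface and its contract. The dynamic logic of communicating hybrid programs dL_CHP [3] expresses contracts by assumption-commitment (ac) modalities. Brieger, Mitsch, and Platzer [4] add *program constants*, which stand for unknown components, and base a calculus on Church's uniform substitution [6]. Its treatment of parallelism rests on the injection axiom

$$[a]P\to[a\parallel b]P .$$

Their main theorems state that uniform substitution and the calculus are sound. Their later article [5] proves a schematic calculus complete relative to FOD, the first-order logic of differential equations. That result concerns formulas without program constants or uninterpreted symbols. It therefore covers neither systems with unknown components nor the generic lemmas that a uniform substitution prover proves once and then instantiates.

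This paper proves completeness for the whole language (Theorem 20). The usual method [7,10] replaces each modality by an equivalent assertion. It fails here, because no program-free formula is equivalent to $[a]P$. Moreover, $a$ may read and write infinitely many variables and spread its communication over several recorder variables. Three observations overcome these obstacles:

**(C I)** An assumption can confine a program to one given sequence of events. Once states have names, the runs of an unknown program are thus definable from its ac-modalities.

**(C II)** Uniform substitution can replace a predicate symbol by this definition. A first-order fact about all relations then becomes a fact about the unknown program.

**(C III)** A fixed number of axiom instances determines the runs of a compound program from those of its parts. Each operator needs one generic derivation, which uniform substitution reuses.

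The calculus has four new axioms and no new rule. To name states, it extends the language of [4] conservatively by ghost variables. For safety, injection remains the only axiom needed for $\parallel$ (Corollary 21). Theorem 22 shows that the oracle is optimal and that the oracle of [5] is too weak. A few definitions of [4] need repair before its soundness theorems hold. Remark 8 and Section 3.2 explain the changes. All proofs are in the appendices.

## 2 Dynamic Logic of Communicating Hybrid Programs

### 2.1 Syntax

There are countably many real variables $x\in V_R$, trace variables $h\in V_T$, and channels $ch\in\Omega$. The set $V_R$ contains the global time $\mu$, and with each $x$ also $x'$. The *locations* are $L=V_R\cup T$, where $T=V_T\times\Omega$. Channel sets $Y$ in expressions are finite or cofinite. Location sets $X$ in expressions are Boolean combinations of the sets $V_R$, $\{x\}$, $\{h\}\times\Omega$, and $V_T\times\{ch\}$.

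The sorts are:

- reals, natural numbers, and channels;
- *traces*, the finite sequences of items $\langle ch,\text{value},\text{time}\rangle$;
- *recorded traces* $r$, the finite sequences of events $\langle h,ch,\text{value},\text{time}\rangle$;
- *states* $s,t$, which map $V_R$ to reals and $V_T$ to traces;
- $\mathbb N$-indexed sequences of reals, of recorded traces, and of states.

Every sort has infinitely many *ghost variables*, which never occur in programs. Their set is $\mathcal G$. The integer variables of [4] count as ghosts. Formulas that differ only in the names of bound ghosts are identified.

The built-in operations are arithmetic, sequence access $u_i$, and the trace operations of [4]: empty trace $\epsilon$, items, concatenation, projection $\downarrow Y$, length, access, and selectors such as $\mathrm{val}$ for the last value. Trace operations apply to recorded traces as well and return default values where undefined. In addition:

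- $s.z$ is the value of variable $z$ in $s$.
- $r{\downarrow}X$ keeps the events that *lie in* $X$, that is, have $(h,ch)\in X$.
- $s|X$ sets the real variables outside $X$ to $0$ and projects each $s.h$ onto $\{ch\mid (h,ch)\in X\}$.
- $s\cdot r$ appends each event of $r$ to its recorder $h$.
- The merge $m(s,t_1,t_2)$ maps $z$ to $t_1.z$ if $t_1.z\ne s.z$, and to $t_2.z$ otherwise.

**Definition 1 (Terms).** For $z\in V_R\cup V_T\cup\mathcal G$, function symbols $f$, and built-in operations $\mathrm{op}$, terms are
$$e::=z\mid f(\bar e)\mid \mathrm{op}(\bar e)\mid(\theta)'\mid \mathsf{cur}_X .$$
*Program terms* $\theta$ are built from $V_R$, rationals, sums, products, and real-valued function symbols.

The term $\mathsf{cur}_X$ names the current state restricted to $X$, and $\mathsf{cur}$ is $\mathsf{cur}_L$.

**Definition 2 (Programs).** With $\chi$ a first-order formula over program terms,
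$$\alpha,\beta::=a(\!|Y,X|\!)\mid x:=\theta\mid x:=*\mid ?\chi\mid\{\bar x'=\bar\theta\,\&\,\chi\}\mid ch(h)!\theta\mid ch(h)?x\mid\alpha;\beta\mid\alpha\cup\beta\mid\alpha^*\mid\alpha\parallel\beta .$$
Here $x\neq\mu$ and $X\cap T\subseteq V_T\times Y$. For an evolution, put $\bar z=(\mu,\bar x)$. The variables $\bar z,\bar z'$ must be distinct, and $\bar z'$ must not occur in $\bar\theta$. Parallel composition requires $W(\alpha)\cap W(\beta)\cap V_R\subseteq\{\mu,\mu'\}$.

The set $W(\alpha)$ of *written locations* is $X$ for a constant, $\{x\}$ for assignments, $\emptyset$ for tests, $\{\bar z,\bar z'\}$ for evolutions, $\{(h,ch)\}$ for sending, and $\{(h,ch),x\}$ for receiving. For compound programs it is the union over the parts. The *alphabet* $CN(\alpha)$ consists of the channels occurring in $\alpha$, where a constant contributes $Y$. Programs that are neither constants nor compound are *atomic*.

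**Definition 3 (Formulas).** For predicate symbols $p$ and relations $\sim$ among $=$, $\ge$, and prefix $\preceq$,
$$\varphi,\psi,A,C::=e_1\sim e_2\mid p(\bar e)\mid\neg\varphi\mid\varphi\wedge\psi\mid\forall z\,\varphi\mid @_e\varphi\mid[\alpha]_{\{A,C\}}\psi .$$

The formula $@_e\varphi$ evaluates $\varphi$ in state $e$. For a *contract* $\kappa=(A,C,\psi)$ we write $[\alpha]\kappa$. Further, $[\alpha]\psi$ abbreviates $[\alpha]_{\{\top,\top\}}\psi$, and $\langle\alpha\rangle\psi$ abbreviates $\neg[\alpha]\neg\psi$. A formula is *program-free* if it has no box. It is *symbol-free* if it has no program constant and no uninterpreted function or predicate symbol.

The notation of [4] embeds as follows. Its $p(Y,\bar e)$ is $p(\bar e)$ with each $h$ in $\bar e$ replaced by $h{\downarrow}Y$, and likewise for $f$. For a (co)finite variable set $Z$, its $p(Y,Z)$ and $a(\!|Y,Z|\!)$ are $p(\mathsf{cur}_X)$ and $a(\!|Y,X|\!)$ with $X=(Z\cap V_R)\cup((Z\cap V_T)\times Y)$.

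*Example 4.* Let the constant $c(\!|\{tar\},\{y,\mu,\mu',(h,tar)\}|\!)$ be an unknown controller, and let $C\equiv(|h{\downarrow}tar|>0\to\mathrm{val}(h{\downarrow}tar)\ge0)$. The valid formula
$$x\ge0\wedge[c]_{\{\top,C\}}\top\to[\,c\parallel(tar(h)?v;\{x'=v\})^*\,]\,x\ge0$$
says that a vehicle stays at nonnegative positions under every controller that sends only nonnegative speeds.

### 2.2 Semantics

A *denotation* $D$ is a pair of relations. $D(s,r)$ says that the events $r$ can be observed from $s$, and corresponds to the triple $(s,r,\bot)$ of [4]. $D(s,r,t)$ says that a run from $s$ with events $r$ finishes in $t$.

**Definition 5 (Proper denotations).** $D$ is *$X$-proper* if:

- **(P1)** $D(s,\epsilon)$ holds, $D(s,r,t)$ implies $D(s,r)$, and $D(s,r)$ implies $D(s,r')$ for $r'\preceq r$.
- **(P2)** $D(s,r)$ implies $r{\downarrow}X=r$, and $D(s,r,t)$ implies that $s$ and $t$ agree on all variables outside $X\cap V_R$.
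- **(P3)** If $\tilde s$ differs from $s$ only on $V_T$, then $D(s,r)$ implies $D(\tilde s,r)$, and $D(s,r,t)$ implies $D(\tilde s,r,\tilde t)$, where $\tilde t$ has the reals of $t$ and the traces of $\tilde s$.

These conditions form a first-order sentence $\mathrm{Prop}_X(D)$. *Proper* means $L$-proper.

An *interpretation* $I$ assigns functions and relations to the symbols, and an $X$-proper denotation to each constant $a(\!|Y,X|\!)$. Real-valued functions are smooth in their real arguments. A *world* $v=(s,\gamma)$ consists of a state and a valuation of the ghosts. Terms have their usual values $[\![e]\!]Iv$. The term $\mathsf{cur}_X$ denotes $s|X$, and $(\theta)'$ denotes $\sum_x s.x'\cdot\partial[\![\theta]\!]Iv/\partial x$.

**Definition 6 (Program semantics).** Let $[\![a]\!]I=I(a)$. The finished runs $(s,r,t)$ of atomic programs are as follows.

- Assignments have $r=\epsilon$, and $t$ is $s$ with $x$ set to the value of $\theta$ or to any real, respectively.
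- A test has $r=\epsilon$ and $t=s$, provided that $\chi$ holds in $s$.
- An evolution has $r=\epsilon$ and $t=\xi(d)$ for a curve $\xi$ of states on $[0,d]$. The curve agrees with $s$ outside $\bar z'$ at time $0$ and is constant outside $\bar z,\bar z'$. It satisfies $\mu'=1\wedge\bar x'=\bar\theta\wedge\chi$ throughout. If $d>0$, then $\bar z'$ is the time derivative of $\bar z$.
- Sending has $r=\langle h,ch,\theta,\mu\rangle$, evaluated in $s$, and $t=s$.
- Receiving has $r=\langle h,ch,t.x,s.\mu\rangle$, and $t$ agrees with $s$ outside $x$.

For atomic programs, $D(s,r)$ holds iff $r=\epsilon$ or $\exists t\,D(s,r,t)$. Compound programs are interpreted by the operations below, where $\cup$ is componentwise union and $Y_1,Y_2$ are the alphabets of the two parallel components.

$$\begin{aligned}
(D;E)(s,r)&\equiv D(s,r)\vee\exists r_1,r_2,u\,(r=r_1 r_2\wedge D(s,r_1,u)\wedge E(u,r_2))\\
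(D;E)(s,r,t)&\equiv\exists r_1,r_2,u\,(r=r_1 r_2\wedge D(s,r_1,u)\wedge E(u,r_2,t))\\
D^*(s,r,t)&\equiv\exists n,u,k\,\big(u_0=s\wedge k_0=\epsilon\wedge u_n=t\wedge k_n=r\\
&\qquad\wedge\forall i{<}n\,\exists r'\,(k_{i+1}=k_i r'\wedge D(u_i,r',u_{i+1}))\big)\\
D^*(s,r)&\equiv\exists r_1,r_2,u\,(r=r_1 r_2\wedge D^*(s,r_1,u)\wedge D(u,r_2))\\
(D\parallel E)(s,r)&\equiv r=r{\downarrow}(Y_1\cup Y_2)\wedge D(s,r{\downarrow}Y_1)\wedge E(s,r{\downarrow}Y_2)\\
(D\parallel E)(s,r,t)&\equiv r=r{\downarrow}(Y_1\cup Y_2)\wedge\exists t_1,t_2\,\big(D(s,r{\downarrow}Y_1,t_1)\wedge E(s,r{\downarrow}Y_2,t_2)\\
&\qquad\wedge t_1.\mu=t_2.\mu\wedge t_1.\mu'=t_2.\mu'\wedge t=m(s,t_1,t_2)\big)
\end{aligned}$$

**Definition 7 (Formula semantics).** First-order constructs have their usual meaning, and $@_e\varphi$ holds in $v=(s,\gamma)$ iff $\varphi$ holds in $([\![e]\!]Iv,\gamma)$. For fixed $I$ and $\gamma$, a denotation $D$ *satisfies* $(A,C,\psi)$ at $s$ if the following hold for all $r,t$.

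- **(commit)** If $D(s,r)$ and $A$ holds in $s\cdot r'$ for all $r'\prec r$, then $C$ holds in $s\cdot r$.
- **(post)** If $D(s,r,t)$ and $A$ holds in $s\cdot r'$ for all $r'\preceq r$, then $\psi$ holds in $t\cdot r$.

The box $[\alpha]\kappa$ holds iff $[\![\alpha]\!]I$ satisfies $\kappa$ at the current state. A formula is *valid* if it holds in all interpretations and worlds.

*Remark 8.* These definitions depart from [4] in three ways.

1. Condition (P3) is only described informally there. It is needed for the composition axiom: if $b$ could test $h=\epsilon$, then $[ch(h)!0][b]\bot$ would be valid but $[ch(h)!0;b]\bot$ would not.
2. Written locations and alphabets are syntactic (see Section 3.2), evolutions are explicit, and $\mu$ is not assigned.
3. Timestamps need not increase. Already $ch(h)!0;ch(h)!0$ violates strict chronology, and concatenation has to be total. If only chronological constants $a$ are of interest, chronology of $\lceil a\rceil$ (Definition 14) can be added as an antecedent, and Theorem 20 applies to the resulting formula.

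### 2.3 Static Semantics

The set $FL(e)\subseteq L\cup\mathcal G$ of *free locations* is the union over the immediate subexpressions, except in these cases:

$$\begin{gathered}
FL(z)=\{z\}\ \ (z\notin V_T),\qquad FL(h)=\{h\}\times\Omega,\qquad FL(h{\downarrow}Y)=\{h\}\times Y,\qquad FL(\mathsf{cur}_X)=X,\\
FL((\theta)')=\{x,x'\mid x\in FL(\theta)\},\qquad FL(\forall z\,\varphi)=FL(\varphi)\setminus FL(z),\\
FL(@_e\varphi)=FL(e)\cup(FL(\varphi)\cap\mathcal G),\qquad FL([\alpha]\kappa)=Rd(\alpha)\cup FL(\kappa).
\end{gathered}$$

Here $Rd(\alpha)$ is $V_R$ if $\alpha$ contains a constant. Otherwise it consists of $\mu,\mu'$ and the real variables in $\alpha$. Write $(s,\gamma)\approx_X(\tilde s,\tilde\gamma)$ if $s|(X\cap L)=\tilde s|(X\cap L)$ and $\gamma=\tilde\gamma$ on $X\cap\mathcal G$.

**Lemma 9 (Bound effect).** $[\![\alpha]\!]I$ is $W(\alpha)$-proper.

**Lemma 10 (Coincidence).** If $v\approx_{FL(e)}\tilde v$, then the term or formula $e$ has the same value in $v$ and $\tilde v$.

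## 3 Uniform Substitution for dL_CHP

A substitution $\sigma$ maps finitely many symbols $f,p$ to terms $\sigma f$ and formulas $\sigma p$. Reserved nullary symbols $\bar\bullet$ mark the argument positions. To preserve smoothness, real placeholders in a real-valued $\sigma f$ may occur only beneath sums, products, and real-valued function symbols. A constant $a(\!|Y,X|\!)$ may be mapped to a program $\sigma a$ with $W(\sigma a)\subseteq X$ and $CN(\sigma a)=Y$. It follows that $W(\sigma\alpha)\subseteq W(\alpha)$ and $CN(\sigma\alpha)=CN(\alpha)$, so parallel compositions stay well-formed.

Figure 1 applies $\sigma$ under a taboo $U\subseteq L\cup\mathcal G$, following [16,4]. It uses $U_\alpha=U\cup W(\sigma\alpha)$, which depends only on how the constants are replaced. The substitution *clashes* if a condition fails or the result leaves the grammar.

$$\begin{aligned}
\sigma^U(f(\bar e))&=\{\bar\bullet\mapsto\sigma^U\bar e\}^\emptyset(\sigma f)\quad\text{if }FL(\sigma f)\cap U=\emptyset\\
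\sigma^U(p(\bar e))&=\{\bar\bullet\mapsto\sigma^U\bar e\}^\emptyset(\sigma p)\quad\text{if }FL(\sigma p)\cap U=\emptyset\\
\sigma^U((\theta)')&=(\sigma^{U\cup L}\theta)'\\
\sigma^U(\forall z\,\varphi)&=\forall z\,\sigma^{U\cup FL(z)}\varphi\\
\sigma^U(@_e\varphi)&=@_{\sigma^Ue}\,\sigma^{U\cup L}\varphi\\
\sigma^U([\alpha]\kappa)&=[\sigma^U\alpha]\,\sigma^{U_\alpha}\kappa\\
\sigma^U(a)&=\sigma a\\
\sigma^U(\{\bar x'=\bar\theta\,\&\,\chi\})&=\{\bar x'=\sigma^{U\cup\{\bar z,\bar z'\}}\bar\theta\ \&\ \sigma^{U\cup\{\bar z,\bar z'\}}\chi\}\\
\sigma^U(\alpha;\beta)&=\sigma^U\alpha;\ \sigma^{U_\alpha}\beta\\
\sigma^U(\alpha^*)&=(\sigma^{U_\alpha}\alpha)^*
\end{aligned}$$

**Fig. 1.** Uniform substitution. All other cases, including $\parallel$ and symbols that $\sigma$ does not replace, pass $U$ to the subexpressions.

If $p$ has a single argument of state sort, then $p\mapsto\psi$ acts like $p(\bullet)\mapsto@_\bullet\psi$, except that $p(\mathsf{cur}_X)$ becomes $\psi$ itself when $FL(\psi)\subseteq X\cup\mathcal G$. Thus $p(\mathsf{cur})$ stands for an arbitrary formula, and $p(\mathsf{cur}_T)$ for a formula about the history.

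### 3.1 Semantic Effect of Uniform Substitution

**Definition 11 (Adjoint and variation).** For a world $w$, the *adjoint* $\sigma^*_wI$ interprets each replaced symbol $f$ or $p$ at arguments $\bar d$ by the value of its replacement in $w$ under $I[\bar\bullet\mapsto\bar d]$. It interprets each replaced constant $a$ by $[\![\sigma a]\!]I$. A world $v$ is a *$U$-variation* of $w$ if $v\approx_{(L\cup\mathcal G)\setminus U}w$.

**Lemma 12 (Semantic uniform substitution).** Let $v=(s,\gamma)$ be a $U$-variation of $w$. Whenever the substitution does not clash:

1. A term or formula $\sigma^Ue$ has the same value in $I,v$ as $e$ has in $\sigma^*_wI,v$.
2. $[\![\sigma^U\alpha]\!]I$ and $[\![\alpha]\!]\sigma^*_wI$ have the same runs from $s$.

### 3.2 Uniform Substitution Proof Rule

**Theorem 13 (US is sound).** Rule US, which infers $\sigma^\emptyset\varphi$ from $\varphi$ if there is no clash, preserves validity.

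**Clashes.** Taboos on pairs $(h,ch)$ admit useful instances that [4] rejects. In $p\to[ch(h)!0]p$, for example, $p$ can now be replaced by $|h{\downarrow}dh|=0$.

Two clauses, on the other hand, are stricter than in the arXiv text of [4], where they admit unsound instances. First, the evolving variables must be taboo inside an evolution. Otherwise $g\mapsto x$ turns the valid formula
$$x=1\wedge g=1\wedge\mu=0\to[x'=g]\,x=1+\mu$$
into an invalid one. Second, $CN(\sigma a)=Y$ must refer to the alphabet rather than to the channels actually used. For $a(\!|\emptyset,\emptyset|\!)$, the formula $\langle a\rangle\top\to\langle a\parallel ch(h)!0\rangle\top$ is valid. The program $?\top\cup(?\bot;ch(h)!0)$ never communicates, but as a replacement for $a$ it blocks its partner and falsifies the formula.

## 4 Axiomatic Proof Calculus

**Probes.** The following contracts realize (C I). Each is violated only by runs with one prescribed sequence of events.

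**Definition 14 (Probes).** For a location set $N$, ghosts $s,r,t$, and ${\lhd}\in\{\prec,\preceq\}$, let
$$\begin{aligned}
O^{\lhd}&\equiv\exists r'\,\big(r'\lhd r\wedge\mathsf{cur}_{N\cap T}=(s\cdot r')|(N\cap T)\big),\\
\kappa^N_{s,r}&=\big(O^\prec,\ \mathsf{cur}_{N\cap T}\ne(s\cdot r)|(N\cap T),\ \top\big),\\
\kappa^N_{s,r,t}&=\big(O^\preceq,\ \top,\ \mathsf{cur}_N\ne(t\cdot r)|N\big).
\end{aligned}$$
The *run formulas* of $\alpha$ are
$$\lceil\alpha\rceil(s,r)\equiv@_s\neg[\alpha]\kappa^L_{s,r},\qquad \lceil\alpha\rceil(s,r,t)\equiv@_s\big(t|T=s|T\wedge\neg[\alpha]\kappa^L_{s,r,t}\big).$$

**Lemma 15 (Probes detect runs).** Let $D$ be proper, let all events of $D$ and of $r$ lie in $N$, and let $t|T=s|T$. Then:

1. $D$ violates $\kappa^N_{s,r}$ at $s$ iff $D(s,r)$.
2. $D$ violates $\kappa^N_{s,r,t}$ at $s$ iff $D(s,r,t')$ for some $t'$ with $t'|N=t|N$.

In particular, $\lceil\alpha\rceil$ defines $[\![\alpha]\!]I$.

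A *description* is a pair of formulas $D(s,r)$ and $D(s,r,t)$ whose only free locations are the displayed ghosts. Run formulas are descriptions. The sentence $\mathrm{Prop}_X$ and the operations of Definition 6 apply to descriptions verbatim. We write $D\subseteq E$ and $D=E$ for the universally closed componentwise implications and equivalences. With fresh ghosts, where $i$ is a natural number, let

$$\begin{aligned}
\mathrm{Box}(D;A,C,\psi)\equiv\exists s\,\Big(s=\mathsf{cur}\wedge\forall r,t,i\,\big(&\forall r'\,((r'\prec r\vee(r'=r\wedge i>0))\to@_{s\cdot r'}A)\\
&\to(D(s,r)\to@_{s\cdot r}C)\wedge(i>0\wedge D(s,r,t)\to@_{t\cdot r}\psi)\big)\Big).
\end{aligned}$$

The case $i=0$ is (commit), and the case $i>0$ adds (post). The flag $i$ lets each of $A,C,\psi$ occur only once.

**Parallel Composition.** For constants $a(\!|Y_a,X_a|\!)$ and $b(\!|Y_b,X_b|\!)$, the locations with which $b$ does not interfere are
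$$N_a=L\setminus\Big(\big((X_b\cap V_R)\setminus\{\mu,\mu'\}\big)\cup\big(V_T\times(Y_b\setminus Y_a)\big)\Big),$$
and $N_b$ is symmetric. The generic contract on $N$ is $K_N=(p_1(\mathsf{cur}_{N\cap T}),p_2(\mathsf{cur}_{N\cap T}),p_3(\mathsf{cur}_N))$.

**Differential Equations.** As in [14], Euler polygons eliminate evolutions. Let $H(\bar y)=(1,\bar g(\bar y))$, and let $y_\mu$ be the first component of $\bar y$. Abbreviate $\forall\bar d\,(\bar d=H(\bar y)\to p(\bar y,\bar d))$ by $p\langle\bar y\rangle$. With the maximum norm, put
$$\begin{aligned}
\mathrm{Flow}(\bar y)&\equiv\exists M\,\forall\eta{>}0\,\exists\delta,n,\bar u\,\big(0<\delta\le\eta\wedge\bar u_0=\bar z\wedge\|\bar u_n-\bar y\|\le\eta\\
&\qquad\wedge\forall i{\le}n\,\|\bar u_i\|\le M\wedge\forall i{<}n\ \bar u_{i+1}=\bar u_i+\delta H(\bar u_i)\big),\\
\mathrm{Evol}(\bar y)&\equiv\mathrm{Flow}(\bar y)\wedge\forall\bar w\,(\mathrm{Flow}(\bar w)\wedge w_\mu\le y_\mu\to q\langle\bar w\rangle).
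\end{aligned}$$

**Axiom System.** Figure 2 shows the calculus, where $K=(A,C,P)$ is $K_L$.

$$\begin{array}{ll}
[:=]&[x:=g]p(x)\leftrightarrow p(g)\\
[:*]&[x:=*]p(x)\leftrightarrow\forall x\,p(x)\\
[?]&[?q]p\leftrightarrow(q\to p)\\
[ch!]&[ch(h)!g]p(h)\leftrightarrow p(h\cdot\langle ch,g,\mu\rangle)\\
[ch!]_{AC}&[ch(h)!g]K\leftrightarrow C\wedge\big(A\to[ch(h)!g](C\wedge(A\to P))\big)\\
[ch?]&[ch(h)?x]K\leftrightarrow[x:=*][ch(h)!x]K\\
[;]&[a;b]K\leftrightarrow[a]_{\{A,C\}}[b]K\\
[\cup]&[a\cup b]K\leftrightarrow[a]K\wedge[b]K\\
[^*]&[a^*]K\leftrightarrow[?\top]K\wedge[a]_{\{A,C\}}[a^*]K\\
\mathrm I&[a^*]K\leftrightarrow[?\top]K\wedge[a^*]_{\{A,\top\}}(P\to[a]K)\\
[\parallel]&([a]K_{N_a}\to[a\parallel b]K_{N_a})\quad\text{and}\quad([b]K_{N_b}\to[a\parallel b]K_{N_b})\\
\hline
\mathrm{run}&[a]_{\{p_1(\mathsf{cur}),p_2(\mathsf{cur})\}}p_3(\mathsf{cur})\leftrightarrow\mathrm{Box}(\lceil a\rceil;p_1(\mathsf{cur}),p_2(\mathsf{cur}),p_3(\mathsf{cur}))\\
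\mathrm{proper}&\mathrm{Prop}_{W(a)}(\lceil a\rceil)\\
\mathrm{sync}&\lceil a\rceil\parallel\lceil b\rceil\ \subseteq\ \lceil a\parallel b\rceil\\
[']&[\bar x'=\bar g(\bar z)\,\&\,q(\bar z,\bar z')]p(\bar z,\bar z')\leftrightarrow\forall\bar y\,(\mathrm{Evol}(\bar y)\to p\langle\bar y\rangle)
\end{array}$$

**Fig. 2.** The calculus. Its rules are US, modus ponens, $\forall$-generalization, and CE, which infers $\Phi(\psi_1)\leftrightarrow\Phi(\psi_2)$ from $\psi_1\leftrightarrow\psi_2$ for a formula context $\Phi$.

The axioms above the line are taken from [4], with unrestricted channel access in the communication axioms and with injection stated for both components. The four below the line are added. Much as in [4], axioms have *parameters*: distinct variable and channel names, the sets annotating constants, and the dimension of an evolution. Apart from well-formedness, they have no side conditions.

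**Theorem 16 (Soundness).** Every formula derivable from valid formulas in the calculus of Fig. 2 is valid.

## 5 Completeness

The first step treats every program, compound or not, as a black box. It realizes (C II).

**Definition 17 (Free models).** A *free model* $\mathcal M$ interprets the function and predicate symbols and assigns to *every* program $\alpha$ an arbitrary $W(\alpha)$-proper denotation $\mathcal M(\alpha)$. Boxes are evaluated with $\mathcal M(\alpha)$. A formula *holds in* $\mathcal M$ if it is true in all worlds.

The *logical base* consists of a finite axiomatization of propositional logic and the valid program-free formulas $(\forall z\,p(z))\to p(f)$ for ghosts $z$ of each sort, $\forall s\,@_s\top$, and
$$\forall u\,@_u\big(s=\mathsf{cur}\to(p(\mathsf{cur})\leftrightarrow q(\mathsf{cur}))\big)\ \to\ (p(s)\leftrightarrow q(s)).\tag{1}$$

**Lemma 18 (Black boxes).** Suppose that $\varphi$ holds in every free model in which $\varphi_1,\dots,\varphi_k$ hold. Then $\varphi$ is derivable from $\varphi_1,\dots,\varphi_k$, the logical base, and one valid program-free formula. This formula and the derivation are computable in polynomial time.

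The second step realizes (C III): the axioms leave a free model no choice for the operators.

**Lemma 19 (Operators).** There is a list $\mathcal B$ of valid program-free formulas, finite up to parameters and containing the logical base, from which the following are derivable in polynomial time.

1. $\lceil\alpha\rceil=R_\alpha$ for each atomic $\alpha$, where $R_\alpha$ is a program-free description computed from $\alpha$ and using only its symbols.
2. $\lceil\alpha;\beta\rceil=\lceil\alpha\rceil;\lceil\beta\rceil$, and $\lceil\alpha\cup\beta\rceil=\lceil\alpha\rceil\cup\lceil\beta\rceil$, and $\lceil\alpha^*\rceil=\lceil\alpha\rceil^*$.
3. $\lceil\alpha\parallel\beta\rceil\subseteq\lceil\alpha\rceil\parallel\lceil\beta\rceil$.

None of these derivations uses axiom sync.

The list $\mathcal B$ does not depend on the formula to be proved, so it can be adopted as further axioms. Write $\vdash$ for derivability from Fig. 2 and $\mathcal B$. This calculus has no oracle.

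**Theorem 20 (Completeness).** From every formula $\varphi$ one can compute in polynomial time a program-free formula $\varphi^\flat$ and a $\vdash$-derivation of $\varphi$ from the single premise $\varphi^\flat$, such that $\varphi$ is valid iff $\varphi^\flat$ is valid. In particular, the calculus is complete relative to the valid program-free formulas.

If $\varphi$ has no program constants, then also $\vdash\varphi\leftrightarrow\varphi^\flat$, and $\varphi^\flat$ uses only the symbols of $\varphi$.

Call an occurrence *positive* if the total number of negations and assumption positions enclosing it is even.

**Corollary 21 (Injection suffices for safety).** If $\varphi$ is valid and every box whose program contains $\parallel$ occurs positively, then $\varphi$ is derivable from valid program-free formulas without sync.

Example 4 has this form. In general, sync cannot be dropped. If every parallel composition is reinterpreted as $?\bot$, all other axioms and rules remain sound, but $\langle?\top\parallel?\top\rangle\top$ becomes false.

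**Theorem 22 (The oracle is optimal).**

1. The validity problems for dL_CHP, for its program-free formulas, and for first-order real arithmetic with predicate symbols are many-one equivalent.
2. For symbol-free $\varphi$, validity of $\varphi^\flat$ reduces to validity in FOD.
3. No sound effective calculus is complete for dL_CHP relative to the valid symbol-free formulas. In particular, none is complete relative to FOD.

## 6 Related Work

The logic, its ac-axioms, and parallel injection are due to Brieger, Mitsch, and Platzer [3,4], who build on ac-reasoning for discrete systems [19]. Section 3 adapts their substitution and Platzer's proof by adjoints and variations [15,16].

The closest result is the completeness of the schematic calculus [5]. It already shows that injection suffices for the safety of concrete programs, and it adds separate axioms for diamonds. Its current version uses a variant of the semantics with a single recorder and no global time variable. Unlike [5], Theorem 20 covers program constants and uninterpreted symbols, instantiates its axioms by uniform substitution, and gives polynomial proofs. On symbol-free formulas it needs no stronger oracle. The size bound concerns the reduction and says nothing about the difficulty of $\varphi^\flat$.

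Platzer's uniform substitution calculus for dL is complete relative to any differentially expressive logic [15]. Like the theorems of Cook [7] and Harel [10], this presumes an oracle logic that expresses every formula, which a program-free logic cannot do for program constants. Heterogeneous dynamic logic [17] transfers relative completeness from given theories to their combinations. The generalized hybrid Hoare logic [18] has continuous and discrete relative completeness theorems for concrete hybrid CSP processes.

Several tools are borrowed. Names for states and the operator $@$ come from hybrid logic and combinatory dynamic logic [11]. They were combined with dL in [12], and with uniform substitution in [2]. Probes adapt the idea of most general formulas [8] to ac-modalities. Euler axioms originate in [14]. Provable translations are used for completeness in [1,5].

## 7 Conclusion

Uniform substitution gives dL_CHP a sound and relatively complete calculus for formulas with unknown components and uninterpreted symbols. Besides instantiating axioms, the rule turns first-order facts into facts about program constants and lets one derivation per operator serve all programs. A prover based on this calculus can reduce any goal, without search and with polynomial overhead, to one program-free proof obligation.

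## A Details of the Static Semantics

*Proof (of Lemma 9).* Use induction on $\alpha$. Constants and atomic programs are proper by definition. Union preserves (P1)–(P3). For $D;E$ and $D^*$, a prefix of a concatenation consists of some complete factors and a prefix of the next one, which gives (P1). Conditions (P2) and (P3) follow factor by factor.

For $D\parallel E$, projections of prefixes are prefixes of projections, which gives (P1). Every event belongs to one of the two projections, and $m$ changes a variable only if a component does, which gives (P2). Since $m$ acts on each variable separately, (P3) is inherited. ∎

*Proof (of Lemma 10).* Let $Rd(\alpha)\subseteq Z\subseteq V_R$, and let $s,\tilde s$ agree on $Z$. Then $\alpha$ has the same observations $r$ from both states. Moreover, every finished run $(s,r,t)$ is matched by a run $(\tilde s,r,\tilde t)$ with $\tilde t=t$ on $Z$. For constants this is (P3), since $Z=V_R$. Atomic programs read only $Rd(\alpha)$. The compound cases follow by induction, matching intermediate states one after the other and merging variable by variable.

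Now use induction on $e$. For a box with free locations $X$, match runs as above with $Z=X\cap V_R$. The state $(s\cdot r)|X$ depends only on $s|X$ and $r$. So matched runs evaluate the contract in worlds related by $\approx_X$, and the induction hypothesis applies. The other cases follow directly from the definition of $FL$. ∎

## B Soundness of Uniform Substitution

*Proof (of Lemma 12).* The adjoint $J=\sigma^*_wI$ is an interpretation by Lemma 9 and the restrictions on replacements. We use simultaneous structural induction for all $U,v,w$. The induction is carried out first for substitutions that replace only nullary function symbols, and then for all substitutions.

*Replaced symbols.* By induction, $\sigma^U\bar e$ in $I,v$ and $\bar e$ in $J,v$ have the same values $\bar d$. By the nullary case with origin $v$, the result $\{\bar\bullet\mapsto\sigma^U\bar e\}^\emptyset(\sigma f)$ has the value of $\sigma f$ in $I[\bar\bullet\mapsto\bar d],v$. For nullary $f$ this step is void. Since $FL(\sigma f)\cap U=\emptyset$, Lemma 10 allows replacing $v$ by $w$, which yields $J(f)(\bar d)$. Predicate symbols are alike. The shortcut for $p(\mathsf{cur}_X)$ is correct because $s|X$ and $s$ agree on $X$, so that $@_{\mathsf{cur}_X}\psi$ and $\psi$ are equivalent by Lemma 10.

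*Binders.* Changing $z$ in $v$ gives a $(U\cup FL(z))$-variation of $w$, and changing the state gives a $(U\cup L)$-variation. This settles $\forall$ and $@$. It also shows that $\sigma^{U\cup L}\theta$ under $I$ and $\theta$ under $J$ are the same function of the state, so their differentials agree.

*Boxes.* By induction, both programs have the same runs from $s$. By Lemma 9, the states $s\cdot r'$, $t$, and $t\cdot r$ arising from such runs give $U_\alpha$-variations of $w$. Hence the induction hypothesis applies to the contract.

*Constants and atomic programs.* Constants are covered by the definition of $J$. Along any curve that starts as an evolution requires and is constant outside $\bar z,\bar z'$, all states give $(U\cup\{\bar z,\bar z'\})$-variations. So the same curves are solutions on both sides. The other atomic programs evaluate expressions only in $s$.

*Compound programs.* In $\alpha;\beta$, the intermediate state gives a $U_\alpha$-variation, so the hypothesis for $\beta$ applies. In $\alpha^*$, the initial state and, inductively, every intermediate state give $U_\alpha$-variations. So the hypothesis for $\alpha$ applies to each iteration. In $\alpha\cup\beta$ and $\alpha\parallel\beta$, both parts start in $s$, and the alphabets are unchanged. The remaining cases are homomorphic. ∎

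*Proof (of Theorem 13).* A valid $\varphi$ holds in $\sigma^*_vI,v$. Since $v$ is an $\emptyset$-variation of itself, $\sigma^\emptyset\varphi$ holds in $I,v$ by Lemma 12. ∎

## C Details of the Axiomatic Calculus

*Proof (of Lemma 15).* The stated runs clearly violate the probes. For the converse, write $r_1\sim r_2$ if $r_1$ and $r_2$ have the same subsequence of events for every recorder. For sequences whose events lie in $N$, this is equivalent to $(s\cdot r_1)|(N\cap T)=(s\cdot r_2)|(N\cap T)$. It implies equal length.

Let a run with events $\tau$ violate one of the probes. In the second case, its final state $t'$ has the same traces as $s$ and $t$ by (P2). Failure of the commitment or postcondition therefore gives $\tau\sim r$. By the assumption, each strict prefix of $\tau$ is $\sim$-related to a prefix of $r$, necessarily the one of equal length. Consecutive prefixes differ by one event on one recorder. Hence the $i$-th events of $\tau$ and $r$ agree for all $i$, that is, $\tau=r$. In the second case, failure of the postcondition also gives $t'|N=t|N$. ∎

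Fix sets of states $A,C$ for which membership depends only on the traces. For a set of states $P$, let $B_D(P)$ be the set of states at which $D$ satisfies $(A,C,P)$. It is monotone in $P$. Let $\mathbf 1=[\![?\top]\!]$, $D^0=\mathbf 1$, and $D^{n+1}=D;D^n$. For proper $D$, unfolding Definition 6 gives $D^{n+1}=D^n;D$ and $D^*=\bigcup_nD^n=\mathbf 1\cup(D;D^*)$.

**Lemma 23.** For proper denotations:

- (a) $B_{\mathbf 1}(P)=C\cap(A^\complement\cup P)$ and $B_{\bigcup_nD_n}(P)=\bigcap_nB_{D_n}(P)$.
- (b) $B_{D;E}(P)=B_D(B_E(P))$.
- (c) $Q=B_{D^*}(P)$ satisfies $Q=\bigcap_nB_D^n(B_{\mathbf 1}(P))$ and $Q=B_{\mathbf 1}(P)\cap B_D(Q)$.

*Proof.* Part (a) is immediate, and (c) follows from (a) and (b).

Both sides of (b) demand (commit) for $D$. Let $D(s,r_1,u)$. By (P3), the runs of $E$ from $u$ correspond to those from $u\cdot r_1$, with final state $t$ corresponding to $t\cdot r_1$. Since $u$ and $s$ have the same traces, $A$ and $C$ do not distinguish $(u\cdot r_1)\cdot r'$ from $s\cdot(r_1r')$. So both sides impose the same conditions for each continuation $r_2$ of $r_1$. The only exception is (commit) for $r_2=\epsilon$, where both conditions follow from (commit) for $D(s,r_1)$. ∎

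**Lemma 24.** $\mathrm{Flow}(\bar y)$ holds iff $d=y_\mu-\mu\ge0$ and the solution of $\xi'=H(\xi)$ with $\xi(0)=\bar z$ exists on $[0,d]$ and has $\xi(d)=\bar y$.

*Proof.* Given $M$, multiply $H$ by a smooth cutoff to obtain a bounded Lipschitz field $\tilde H$ that equals $H$ on the closed ball of radius $M$. Let $\tilde\xi$ be its global solution from $\bar z$. We use the convergence of Euler's method [9]: for each $d_0$ there is a $c$ such that the nodes for $\tilde H$ with step $\delta$ satisfy $\|\bar u_i-\tilde\xi(i\delta)\|\le c\delta$ whenever $i\delta\le d_0$.

Suppose that $\xi$ exists as stated. Choose $M\ge1+\max_{[0,d]}\|\xi\|$, so that $\tilde\xi=\xi$ on $[0,d]$. For small $\delta$ and $n=\lfloor d/\delta\rfloor$, the nodes for $\tilde H$ stay in the ball and hence are nodes for $H$. Moreover, $\bar u_n\to\bar y$ as $\delta\to0$.

Conversely, let $M$ witness $\mathrm{Flow}(\bar y)$. The given nodes stay in the ball and hence are nodes for $\tilde H$. Their first components give $|n\delta-d|\le\eta$, so $d\ge0$. Letting $\eta\to0$ shows that $\tilde\xi$ stays in the ball on $[0,d]$ and that $\tilde\xi(d)=\bar y$. Thus $\tilde\xi$ solves the original equation there. ∎

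*Proof (of Theorem 16).* US is sound by Theorem 13, and the other rules are standard. The first six axioms restate the runs of atomic programs. Axioms $[;]$, $[\cup]$, and $[^*]$ follow from Lemma 23. Axioms run, proper, and sync follow from Lemmas 9 and 15. Axiom $[']$ follows from Lemma 24 and uniqueness of solutions.

For I, let $D=I(a)$. The forward direction follows from $\mathbf 1\subseteq D^*$, $D^*;D\subseteq D^*$, and Lemma 23(b). Conversely, let the right side hold in $s$. Then $s\in B_{D^0}(P)$. If $s\in B_{D^n}(P)$, the second conjunct yields $s\in B_{D^n}(B_D(P))=B_{D^{n+1}}(P)$. Hence $s\in B_{D^*}(P)$.

For $[\parallel]$, consider a run of $a\parallel b$ from $s$ with events $r$. All its channels are in $Y_a\cup Y_b$, so
$$(u\cdot r')|N_a=(u\cdot(r'{\downarrow}Y_a))|N_a\quad\text{for all states }u\text{ and all }r'\preceq r.\tag{2}$$
Each (strict) prefix of $r{\downarrow}Y_a$ is the projection of a (strict) prefix of $r$. If the run finishes in $t=m(s,t_a,t_b)$, then $t=t_a$ on $N_a\cap V_R$, because at each such variable $t_b$ agrees with $s$ or with $t_a$. Hence (commit) and (post) for the projected run of $a$ imply (commit) and (post) for the given run. The argument for $b$ is the same. ∎

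## D Proof of Completeness

*Proof (of Lemma 18).* For each program $\alpha$ labeling a box in the given formulas, take a pair $S_\alpha$ of fresh predicate symbols. Let $\psi^\circ$ result from $\psi$ by recursively replacing each box $[\alpha]_{\{A,C\}}\psi_0$ by $\mathrm{Box}(S_\alpha;A^\circ,C^\circ,\psi_0^\circ)$. Consider the program-free formula
$$\Psi\equiv\bigwedge_\alpha\mathrm{Prop}_{W(\alpha)}(S_\alpha)\wedge\bigwedge_j\big(\forall\bar y_j\,\forall s\,@_s\varphi_j^\circ\big)\to\varphi^\circ,$$
where $\bar y_j$ are the free ghosts of $\varphi_j$ and $s$ is fresh.

An interpretation satisfying the antecedent yields a free model, with $\mathcal M(\alpha)$ given by $S_\alpha$ and all other programs interpreted like $?\bot$. In it, each given formula $\psi$ agrees with $\psi^\circ$. So all $\varphi_j$ hold in it, and therefore $\varphi$ does. Thus $\Psi$ is valid.

Apply US to $\Psi$ with $\rho=\{S_\alpha\mapsto\lceil\alpha\rceil\}_\alpha$. There is no clash, because the replacements have no free locations once their arguments are placeholders, and the arguments of $S_\alpha$ contain only ghosts.

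Axiom run with $a(\!|CN(\alpha),W(\alpha)|\!)\mapsto\alpha$, $p_1\mapsto A$, $p_2\mapsto C$, and $p_3\mapsto\psi_0$ gives
$$[\alpha]_{\{A,C\}}\psi_0\leftrightarrow\mathrm{Box}(\lceil\alpha\rceil;A,C,\psi_0).\tag{3}$$
Using (3) and CE once per box derives $\psi\leftrightarrow\rho(\psi^\circ)$ for each given formula $\psi$.

The first conjuncts in the antecedent of $\rho\Psi$ are instances of axiom proper. The others follow from the $\varphi_j$, since from any $\psi$ one derives $\psi\leftrightarrow\top$, then $\forall s\,@_s\psi$ by CE and the logical base, and then its closure by generalization. Modus ponens yields $\rho(\varphi^\circ)$ and hence $\varphi$. Since Box duplicates no subformula, the construction is polynomial. ∎

*Proof (of Lemma 19).* We first prove each claim for a *generic* program: $a;b$, $a\cup b$, $a^*$, $a\parallel b$, or an atomic program as it appears in Fig. 2. In each case we name a fixed set of axiom instances and show that the claim holds in every free model $\mathcal M$ of these instances. Lemma 18 then derives the claim. The list $\mathcal B$ consists of the logical base and the formulas $\Psi$ from these finitely many applications.

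By Lemma 15, $\lceil\alpha\rceil$ defines $\mathcal M(\alpha)$ in $\mathcal M$, and two proper denotations are equal if they satisfy the same probes with $N=L$. The *probe instances* of an axiom replace $K_N$ by $\kappa^N_{s,r}$ and by $\kappa^N_{s,r,t}$. They are derivable by US, as the probes have the required free locations. Put $D=\mathcal M(a)$ and $E=\mathcal M(b)$.

*Sequence and choice.* By the probe instances of $[;]$ and Lemma 23(b), $\mathcal M(a;b)$ and $D;E$ satisfy the same probes, so they are equal. For choice, use $[\cup]$ and Lemma 23(a).

*Assignments, tests, and evolutions.* By (P1) and (P2), $\mathcal M(\alpha)$ has no events and is determined by its final states. Let $\bar w$ list $W=W(\alpha)$, and let $u$ be a ghost state. In the axiom for $\alpha$, substitute
$$p(\bar\bullet)\mapsto\neg\big(\mathsf{cur}_{L\setminus W}=u|(L\setminus W)\wedge\bar\bullet=u.\bar w\big).$$
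This does not clash. The left side of the instance says that $u$ is not a final state, and its right side is program-free. The instance holds both in $\mathcal M$ and, by soundness, in the standard semantics. So $\mathcal M(\alpha)$ is the standard denotation.

*Communication.* By (P2), a finished run of $\mathcal M(ch(h)!g)$ from $s$ ends in $s$ and has only events recorded by $h$. It is thus determined by the resulting value of $h$. The instance $p(\bullet)\mapsto\bullet\ne k$ of $[ch!]$, for a ghost trace $k$, shows as above that the finished runs are standard.

The right side of $[ch!]_{AC}$ depends only on finished runs. So its probe instances show that all of $\mathcal M(ch(h)!g)$ is standard. For receiving, include the preceding instances for $x:=*$ and $ch(h)!x$. The probe instances of $[ch?]$ then show that $\mathcal M(ch(h)?x)$ is standard.

*Repetition.* Include the instance for $?\top$, so that $\mathcal M(?\top)=\mathbf 1$. Let $F=\mathcal M(a^*)$, fix a probe $(A,C,P)$ together with values for its ghosts, and put $Q=B_{D^*}(P)$.

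The probe instance of $[^*]$ gives $B_F(P)=B_{\mathbf 1}(P)\cap B_D(B_F(P))$. By induction, $B_F(P)\subseteq B_D^n(B_{\mathbf 1}(P))$ for all $n$. Hence $B_F(P)\subseteq Q$ by Lemma 23(c).

For the converse, instantiate I with $A$, $C$, and the postcondition $\mathrm{Box}(\lceil a\rceil^*;A,C,P)$, which defines $Q$. By Lemma 23, $Q\subseteq C$, so $Q\subseteq B_{\mathbf 1}(Q)$. Also $Q\subseteq B_D(Q)$, so the second conjunct of I holds everywhere. Thus $Q\subseteq B_F(Q)$. Finally, $Q\cap A\subseteq P$, and $A$ holds in every state $t\cdot r$ to which (post) applies, by (P2). Therefore $B_F(Q)\subseteq B_F(P)$. So $F$ and $D^*$ satisfy the same probes and are equal.

*Parallel composition.* Take the probe instances of both halves of $[\parallel]$, and let $F=\mathcal M(a\parallel b)$. By (P2), its runs satisfy $r=r{\downarrow}(Y_a\cup Y_b)$, so (2) holds for them. Put $r_a=r{\downarrow}Y_a$ and $r_b=r{\downarrow}Y_b$.

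Let $F(s,r)$, and let $r_0$ be the shortest prefix of $r$ with $r_0{\downarrow}Y_a=r_a$. Its strict prefixes project to strict prefixes of $r_a$. By (P1) and (2), $F$ violates $\kappa^{N_a}_{s,r_a}$ at $s$. By injection, so does $D$. Lemma 15 gives $D(s,r_a)$. Symmetrically $E(s,r_b)$, and so $(D\parallel E)(s,r)$.

Let $F(s,r,t)$. By (2), $F$ violates $\kappa^{N_a}_{s,r_a,t}$ at $s$, and by injection so does $D$. Lemma 15 gives $D(s,r_a,t_a)$ with $t_a|N_a=t|N_a$. Symmetrically, $E(s,r_b,t_b)$ with $t_b|N_b=t|N_b$. The states $t_a,t_b,t$ agree on $\mu,\mu'$ and on the traces. It remains to check $t=m(s,t_a,t_b)$ at any other real variable $x$.

- If $x\in X_a$, then $x\notin X_b$ by well-formedness, so $x\in N_a$. Hence $t.x=t_a.x$ and $t_b.x=s.x$.
- If $x\notin X_a$, then $x\in N_b$. Hence $t.x=t_b.x$ and $t_a.x=s.x$.

In both cases the merge has the value $t.x$. Thus $F\subseteq D\parallel E$.

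*Instantiation.* Claims 2 and 3 follow from their generic forms by US, with the annotations of $a,b$ chosen as the alphabets and written locations of $\alpha,\beta$.

Claim 1 needs more care, because a replacement with free variables cannot pass under $@$. For generic atomic $\alpha$, let $E_\alpha(s,r,t)$ be the program-free formula saying that $t$ agrees with $s$ outside $W(\alpha)\cap V_R$ and that the following holds.

| Program | Condition |
|---|---|
| $x:=g$ | $r=\epsilon\wedge t.x=g$ |
| $x:=*$ | $r=\epsilon$ |
| $?q$ | $r=\epsilon\wedge q$ |
| evolution | $r=\epsilon\wedge\mathrm{Evol}(t.\bar z)\wedge t.\bar z'=H(t.\bar z)$ |
| $ch(h)!g$ | $r=\langle h,ch,g,\mu\rangle$ |
| $ch(h)?x$ | $r=\langle h,ch,t.x,\mu\rangle$ |

Let $E_\alpha(s,r)\equiv r=\epsilon\vee\exists t\,E_\alpha(s,r,t)$. Let $F_\alpha$ be $\lceil\alpha\rceil$ without its outer $@_s$. Since $\mathcal M(\alpha)$ is standard, Lemma 18 derives, for both components,
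$$s=\mathsf{cur}\to(F_\alpha\leftrightarrow E_\alpha).\tag{4}$$

In (4), the symbols $g,\bar g,q$ occur under no taboo from $L$, except for $\bar z,\bar z'$ inside an evolution. There, the occurrences of these variables in the concrete program become placeholders. So US turns (4) into the corresponding formula for any concrete atomic program. Generalization and (1), with $p\mapsto F_\alpha$ and $q\mapsto E_\alpha$, give $\lceil\alpha\rceil=R_\alpha$ for $R_\alpha\equiv@_sE_\alpha$.

Each generic derivation is polynomial in the size of its parameters, and so is each instantiation in the size of the programs. ∎

*Proof (of Theorem 20).* For each constant $a$ in $\varphi$, let $R_a$ be a pair of fresh predicate symbols. Take $R_\alpha$ for atomic $\alpha$ from Lemma 19, and extend $R$ to compound programs by the operations of Definition 6. Let $\varphi^\natural$ result from $\varphi$ by recursively replacing each box $[\alpha]_{\{A,C\}}\psi$ by $\mathrm{Box}(R_\alpha;A^\natural,C^\natural,\psi^\natural)$. Define
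$$\varphi^\flat\equiv\bigwedge_a\mathrm{Prop}_{W(a)}(R_a)\to\varphi^\natural,\qquad\rho=\{R_a\mapsto\lceil a\rceil\}_a .$$
As in Lemma 18, $\rho$ does not clash.

*Derivation.* By induction on $\alpha$, we have $\vdash\lceil\alpha\rceil=\rho R_\alpha$. For constants this is trivial, and for atomic programs it is Lemma 19(1). For compound programs, use Lemma 19(2), or Lemma 19(3) together with sync. Then replace the run formulas of the parts by CE, instantiating the induction hypotheses at the ghost terms that occur. With (3) and CE, we obtain
$$\vdash\varphi\leftrightarrow\rho(\varphi^\natural).\tag{5}$$
From the premise $\varphi^\flat$, rule US derives $\rho(\varphi^\flat)$. Its antecedent consists of instances of axiom proper. Hence $\rho(\varphi^\natural)$ follows, and $\varphi$ follows by (5). If there are no constants, then $\rho$ is empty and (5) gives $\vdash\varphi\leftrightarrow\varphi^\flat$.

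*Validity.* If $\varphi^\flat$ is valid, then $\varphi$ is valid by Theorem 16. Conversely, let $\varphi$ be valid, and let $I$ satisfy the antecedent of $\varphi^\flat$. Each $I(R_a)$ is $W(a)$-proper, and $\varphi^\flat$ contains no constant. So we may assume $I(a)=I(R_a)$. By Lemma 15, every adjoint $\rho^*_vI$ equals $I$. The formula $\rho(\varphi^\natural)$ is valid by (5). By Lemma 12, $\varphi^\natural$ holds under $I$ in every world.

*Size.* In Definition 6, the ternary formula of a compound program contains the ternary formula of each part once. Its binary formula contains the binary and ternary formulas of each part at most once each. For $\alpha$ of size $n$, the ternary formula $R_\alpha$ thus consists of $O(n)$ clauses and the binary formula of $O(n^2)$ clauses, each of polynomial size. Box uses each of its arguments once. So $\varphi^\flat$ has polynomial size. The derivation spends polynomial effort on each subprogram and each box of $\varphi$. ∎

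*Proof (of Corollary 21).* The operations of Definition 6 are monotone. So Lemmas 18 and 19 derive $\lceil\alpha\rceil\subseteq\rho R_\alpha$ for all $\alpha$ without sync, with equality if $\alpha$ contains no $\parallel$. The formula $\varphi^\flat$ is valid by Theorem 20, and $\rho(\varphi^\natural)$ is derivable from it without sync.

The formula $\mathrm{Box}(D;A,C,\psi)$ is antitone in $D$ and $A$, and monotone in $C$ and $\psi$. By positivity, $\rho(\varphi^\natural)$ therefore implies $\varphi$ in every free model of these inclusions and equalities. Lemma 18 derives $\varphi$. ∎

*Proof (of Theorem 22).* Let $\mathfrak N=(\mathbb R,+,\cdot,\mathbb N)$.

(1) By Theorem 20, it suffices to reduce program-free validity to real arithmetic with predicate symbols. Every sort is built from reals and countable sets by forming finite or countable sequences. The standard sequence codes identify it with an $\mathfrak N$-definable set of reals. They make the built-in operations definable, effectively in the annotating sets.

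Translate a program-free formula relative to a variable coding the current state. State variables become selectors, $@$ and quantifiers over state variables update the code, and differentials are expressed by limits. Symbols become predicate symbols on codes. For function symbols, add antecedents saying that the predicate is the graph of a function, smooth where required. Smoothness is expressible: for all values of the non-real arguments, some real codes a sequence of continuous functions that are the iterated partial derivatives. Finally, replace $\mathbb N$ by a predicate symbol $N$ with the antecedent
$$\forall x\,\big(N(x)\leftrightarrow x=0\vee(x\ge1\wedge N(x-1))\big),\tag{6}$$
whose only solution is $\mathbb N$. The universal closure of the result is valid iff the given formula is.

(2) For symbol-free $\varphi$, the formula $\varphi^\flat$ is symbol-free. Omitting the last step above gives a sentence about $\mathfrak N$, and $\mathbb N$ is definable in FOD [13].

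(3) By the proof of (2), symbol-free validity is decidable relative to the theory $\mathrm{Th}(\mathfrak N)$. A sound and complete calculus as in the claim would thus make dL_CHP validity recursively enumerable in $\mathrm{Th}(\mathfrak N)$.

Let $\Delta$ be the conjunction of (6) and Tarski's inductive clauses for a binary predicate symbol $\mathit{Sat}$ on codes of formulas and assignments. By induction on formulas, $\Delta$ forces $\mathit{Sat}$ to be the satisfaction relation of $\mathfrak N$ on such codes. From $e$ one computes a sentence $\nu_e$ saying that the $e$-th oracle machine does not halt when its oracle is the set of sentences true according to $\mathit{Sat}$. Then $\Delta\to\nu_e$ is valid iff $e$ is outside the Turing jump of $\mathrm{Th}(\mathfrak N)$. The complement of that jump is not recursively enumerable in $\mathrm{Th}(\mathfrak N)$, a contradiction. Since FOD formulas are symbol-free, the last assertion follows. ∎
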